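\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\DD}{\mathbf{D}}
\renewcommand{\SS}{\mathbf{S}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\tr}{\operatorname{tr}}

\title{\bf Genus distribution polynomials for bicolored maps with and without real zeros}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\bigskip
\noindent{\bf Abstract.}
Stanley (2011) proved that the genus distribution polynomial of one-face bicolored maps with prescribed white vertex degrees has only real zeros. Bai and Chen (2024) extended this to two faces when every white degree exceeds the length $p$ of the shorter face, and conjectured it for all face lengths and degrees. In this paper, we first obtain the two-face polynomial for arbitrary white degrees, and a product formula for a family with any number of faces. We next prove real-rootedness, and hence log-concavity, for this family. It includes all cases in which the faces other than the longest have total length $p$ and every white degree is at least $p$. Finally, we show that the bound $p$ is optimal: for every sufficiently large $p$, real-rootedness can fail with two faces and all white degrees equal to $p-1$. Thus the conjecture is false. An explicit counterexample is given by ordinary maps with two faces of length $39$.

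\section{Introduction}

A bicolored map is a connected bipartite graph, with black and white vertices, drawn on a closed orientable surface so that every face is a disk. Once its $n$ edges are labeled, it is described by permutations $\alpha,\beta,\gamma\in\mathfrak S_n$ such that $\gamma=\alpha\beta$ and $\langle\alpha,\gamma\rangle$ is transitive~\cite{LZ}. The cycles of $\alpha$, $\beta$ and $\gamma$ correspond to the white vertices, the black vertices and the faces. If $\kappa(\pi)$ is the number of cycles of $\pi$, then the genus $g$ satisfies
\[
\kappa(\alpha)+\kappa(\beta)+\kappa(\gamma)-n=2-2g .
\]
The cycle-types of $\gamma$ and $\alpha$ are called the face-type and the white vertex degree distribution (WDD). Ordinary maps are the case in which all white degrees equal two.

The one-face case has been studied extensively, notably by Harer and Zagier~\cite{HZ}, Jackson~\cite{Jackson}, Zagier~\cite{Zagier} and Stanley~\cite{Stanley}. For two faces, formulas for ordinary maps can be found in~\cite{GS,MS}, and formulas for bicolored maps with large white degrees in~\cite{BC1,BC}.

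We need some notation. For a partition $\mu\vdash n$, let $\ell(\mu)$ be its number of parts, $\min(\mu)$ its smallest part, and $\mathcal C_\mu$ the corresponding conjugacy class. We write $[a^d]$ for the partition with $d$ parts equal to $a$. Fix $\gamma$ of cycle-type $\eta\vdash n$, and let
\[
P^\bullet_{\eta,\mu}(x)=\frac1{|\mathcal C_\mu|}\sum_{\substack{\alpha\in\mathcal C_\mu\\ \langle\alpha,\gamma\rangle\text{ transitive}}}x^{\kappa(\alpha\gamma)}
=\sum_{g\ge0}\frac{B^g_{\eta,\mu}}{|\mathcal C_\mu|}\,x^{n+2-\ell(\eta)-\ell(\mu)-2g}.
\]
Since $\mathcal C_\mu$ is closed under inversion, $B^g_{\eta,\mu}$ counts the genus $g$ bicolored maps with face permutation $\gamma$ and WDD $\mu$. We say that a polynomial \emph{has only imaginary zeros} if it vanishes identically or all its zeros have real part $0$. For $P^\bullet_{\eta,\mu}(x)$, this is equivalent to the real-rootedness of $\sum_gB^g_{\eta,\mu}w^g$, and it implies the log-concavity of the genus distribution.

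Stanley~\cite{Stanley} proved that $P^\bullet_{[n],\mu}(x)$ has only imaginary zeros. The main theorem of Bai and Chen~\cite[Theorem 4.4]{BC} states the same for $\eta=[p,n-p]$ with $p\le n-p$, provided that $\min(\mu)\ge p+1$ or $\mu=\eta$. They conjectured that it holds for all $\eta$ and $\mu$~\cite[Conjecture 4.6]{BC}. For the embeddings of a single graph, both real-rootedness and log-concavity are known to fail~\cite{CL,CY,Mohar}. Those examples do not decide the conjecture, which concerns a sum over all graphs with given degrees. To our knowledge, no further case of it has been proved or disproved.

Our first results are two formulas. One gives $P^\bullet_{[p,n-p],\mu}(x)$ for every $\mu$. The other is a product formula for a family of pairs $(\eta,\mu)$ that we call nested. We then prove that nested pairs have only imaginary zeros. In particular, this holds for any number of faces as soon as the largest part $\eta_1$ of $\eta$ satisfies
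\begin{equation}\label{eq:cond}
\eta_1+\min(\mu)\ge n .
\end{equation}
For two faces, \eqref{eq:cond} reads $\min(\mu)\ge p$, so it covers both the theorem of Stanley and that of Bai and Chen.

We next show that the right-hand side of \eqref{eq:cond} cannot be lowered to $n-1$, even for two faces. For every sufficiently large $p$, there is a $d$ such that the face-type $[p,n-p]$ and the WDD $[(p-1)^d]$ give a zero with positive real part. This disproves the conjecture. We also give the explicit counterexample $\eta=[39,39]$, $\mu=[2^{39}]$. The weaker conjecture that the genus distribution is always log-concave~\cite[Conjecture 4.7]{BC} is proved here for nested pairs only.

Our formulas are derived by a finite-variable version of the infinite wedge method of Okounkov~\cite{Okounkov} and Johnson~\cite{Johnson}. Hahn, Kramer and Lewa\'nski~\cite{HKL} applied that method to the present numbers to study their piecewise polynomiality. Nested pairs are analogous to the chambers in which double Hurwitz numbers have product formulas~\cite{SSV,Johnson}.

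The paper is organized as follows. In Section~\ref{sec2}, we turn the character formula into a computation with commutators. In Section~\ref{sec3}, we prove the two formulas (Theorems~\ref{thm:two} and~\ref{thm:nested}). In Section~\ref{sec4}, we prove the result on zeros (Theorem~\ref{thm:zeros}), give the explicit counterexamples (Theorem~\ref{thm:39}) and establish optimality (Theorem~\ref{thm:sharp}). The asymptotic computation needed for the last theorem is in the appendix.

\section{Group characters and commutators}\label{sec2}

We regard partitions as lists with labeled parts, and write $|L|$ for the sum of a list $L$. Fix $\alpha\in\mathcal C_\mu$ and $\gamma\in\mathcal C_\eta$, and let
\[
G_{\eta,\mu}(x)=\sum_{\pi\in\mathfrak S_n}x^{\kappa(\pi\alpha\pi^{-1}\gamma)},\qquad F_{\eta,\mu}(x)=n!\,P^\bullet_{\eta,\mu}(x).
\]
Then $F_{\eta,\mu}$ is the part of the first sum in which $\langle\pi\alpha\pi^{-1},\gamma\rangle$ is transitive. Both polynomials are taken to be zero if $|\eta|\ne|\mu|$, and we set $G_{\emptyset,\emptyset}=1$ and $F_{\emptyset,\emptyset}=0$.

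Let $\chi^\lambda$ be the irreducible character indexed by $\lambda$, $f^\lambda$ its dimension, and $c(u)$ the content of a cell $u$. We use the standard identities (see~\cite[Chapter 7]{EC2} for the character theory)
\[
x^{\kappa(\pi)}=\frac1{n!}\sum_{\lambda\vdash n}f^\lambda\chi^\lambda(\pi)\prod_{u\in\lambda}(x+c(u)),\qquad
\frac1{n!}\sum_{\pi}\chi^\lambda(\pi\alpha\pi^{-1}\gamma)=\frac{\chi^\lambda(\mu)\chi^\lambda(\eta)}{f^\lambda}.
\]
Together they give
\begin{equation}\label{eq:char}
G_{\eta,\mu}(x)=\sum_{\lambda\vdash n}\chi^\lambda(\eta)\chi^\lambda(\mu)\prod_{u\in\lambda}(x+c(u)).
\end{equation}

Next, we introduce some difference operators. Let $(x)_e=x(x-1)\cdots(x-e+1)$ and $[x]_e=(x+\frac{e-1}2)_e$. The zeros of $[x]_e$ are $-\frac{e-1}2,-\frac{e-3}{2},\dots,\frac{e-1}2$. For an integer $a\ge1$, define
\[
\DD_af(x)=f(x+\tfrac a2)-f(x-\tfrac a2),\qquad
\SS_af(x)=\sum_{j=0}^{a-1}f(x+j-\tfrac{a-1}2).
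\]
For a nonempty list $L=(a_1,\dots,a_k)$, let
\[
\DD_L=\DD_{a_1}\cdots\DD_{a_k},\qquad \SS_L=\DD_1^{k-1}\SS_{a_1}\cdots\SS_{a_k},
\]
so that $\DD_L=\DD_1\SS_L$. The operator $\DD_\emptyset$ is the identity. Write $\nabla_\zeta f(x)=f(x+\frac12)-\zeta f(x-\frac12)$. Then $\DD_a=\prod_{\zeta^a=1}\nabla_\zeta$, and $\SS_a$ is the same product with $\zeta=1$ omitted. Hence $\DD_L$ and $\SS_L$ are respectively products of $|L|$ and $|L|-1$ operators $\nabla_\zeta$ with $|\zeta|=1$.

Now consider differential operators in $z$ with polynomial coefficients, and write $\partial=\mathrm d/\mathrm dz$. We say that $B$ has \emph{degree} $e\in\mathbb Z$ and \emph{symbol} $b$ if
\[
Bz^k=b\big(k+\tfrac{e+1}2\big)z^{k+e}\qquad(k\ge0).
\]
For example, $\partial^q$ has degree $-q$ and symbol $[x]_q$. Directly from the definition, $[B,z^a]$ has degree $e+a$ and symbol $\DD_ab$. Thus, for a sublist $T$ of $\mu$, the iterated commutator $B_T$ of $B$ with the operators $z^a$, $a\in T$, has degree $e+|T|$ and symbol $\DD_Tb$.

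Let $B\mapsto B^*$ be the anti-automorphism exchanging $z$ and $\partial$. If $e\ge0$, then $B=z^eb(z\partial+\frac{e+1}2)$ and $B^*=b(z\partial+\frac{e+1}2)\partial^e$. Therefore,
\begin{equation}\label{eq:adj}
B^*\text{ has degree $-e$ and symbol }[x]_e\,b(x)\qquad(e\ge0).
\end{equation}

Fix $N\ge1$. Let $\widehat B$ be the operator on $\mathbb C[z_1,\dots,z_N]$ obtained by summing the copies of $B$ in the $N$ variables, so that $[\widehat A,\widehat B]=\widehat{[A,B]}$. The adjoint of $\widehat B$ for the symmetric bilinear form $(f,g)=\big(f(\partial_1,\dots,\partial_N)g\big)(0)$ is $\widehat{B^*}$. Put
\[
\Delta=\prod_{k<l}(z_k-z_l),\qquad \langle X\rangle=\frac{(\Delta,X\Delta)}{(\Delta,\Delta)} .
\]
The polynomial $\widehat B\Delta$ is antisymmetric, and every antisymmetric polynomial is divisible by $\Delta$. Consequently,
\begin{equation}\label{eq:vac}
\widehat B\Delta=0\ \text{ if }e<0,\qquad
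\widehat B\Delta=(\tr_NB)\Delta\ \text{ if }e=0,
\end{equation}
where $\tr_NB=\sum_{k=0}^{N-1}b(k+\frac12)$.

Given lists $\nu$ and $\mu$, take commuting variables with $s_j^2=t_i^2=0$, and let
\[
U=\prod_j\big(1+s_j\widehat{\partial^{\nu_j}}\big),\qquad V=\prod_i\big(1+t_i\widehat{z^{\mu_i}}\big).
\]
For a sublist $T$, we write $s^T$ or $t^T$ for the product of the corresponding variables. Define $\Gamma(B;\nu,\mu)$ to be the coefficient of $s^\nu t^\mu$ in $\langle U\widehat BV\rangle/\langle UV\rangle$. Taking adjoints gives
\begin{equation}\label{eq:dual}
\Gamma(B;\nu,\mu)=\Gamma(B^*;\mu,\nu).
\end{equation}

\begin{lemma}\label{lem:F}
If $\eta$ consists of a part $q$ and the list $\nu$, then $F_{\eta,\mu}(N)=\Gamma(\partial^q;\nu,\mu)$.
\end{lemma}

\begin{proof}
For $\ell(\lambda)\le N$, let $a_\lambda=\det\big(z_k^{\lambda_l+N-l}\big)$. The Frobenius formula states that $\prod_i\widehat{z^{\mu_i}}\,\Delta=\sum_\lambda\chi^\lambda(\mu)a_\lambda$. The polynomials $a_\lambda$ are orthogonal, and
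\[
(a_\lambda,a_\lambda)=N!\prod_{l=1}^N(\lambda_l+N-l)!=(\Delta,\Delta)\prod_{u\in\lambda}(N+c(u)).
\]
The last product vanishes when $\ell(\lambda)>N$. By \eqref{eq:char}, we thus have
\[
\langle UV\rangle=\sum_{J\subseteq\nu,\,T\subseteq\mu}s^Jt^TG_{J,T}(N).
\]
Splitting a pair of permutations into its orbits shows that
\[
\log\langle UV\rangle=\sum_{J\subseteq\nu,\,T\subseteq\mu}s^Jt^TF_{J,T}(N).
\]
Apply this with $\eta$ in place of $\nu$, and take the coefficient of the variable attached to $q$.
\end{proof}

Since $t_i^2=0$, moving $\widehat B$ through $V$ gives
\begin{equation}\label{eq:move}
\widehat BV=V\sum_{T\subseteq\mu}t^T\widehat{B_T}.
\end{equation}
Also, $\langle VX\rangle=\langle X\rangle$ for every $X$, because the adjoint of $V$ fixes $\Delta$.

\begin{lemma}\label{lem:step}
\begin{itemize}
\item[(i)] If $B$ has degree $-|\mu|$, then $\Gamma(B;\emptyset,\mu)=\tr_NB_\mu$.
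\item[(ii)] Suppose $\nu\ne\emptyset$ and $L\subseteq\mu$. If $B_T$ has degree at most $0$ for every $T\subseteq\mu$ not containing $L$, then $\Gamma(B;\nu,\mu)=\Gamma(B_L;\nu,\mu\setminus L)$.
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{eq:move}, we have
\begin{equation}\label{eq:ratio}
\frac{\langle U\widehat BV\rangle}{\langle UV\rangle}=\sum_{T\subseteq\mu}t^T\,\frac{\langle UV\widehat{B_T}\rangle}{\langle UV\rangle}.
\end{equation}
For $U=1$ the right-hand side is $\sum_Tt^T\langle\widehat{B_T}\rangle$, and (i) follows from \eqref{eq:vac}.

If $B_T$ has degree at most $0$, then \eqref{eq:vac} shows that its term in \eqref{eq:ratio} is a constant multiple of $t^T$. Such a term does not contribute to the coefficient of $s^\nu t^\mu$ when $\nu\ne\emptyset$. In (ii) we may therefore keep only the terms with $T\supseteq L$. By \eqref{eq:move} applied to $B_L$, their sum is $t^L\langle U\widehat{B_L}V\rangle/\langle UV\rangle$. The factor $t^L$ allows us to set the variables of $L$ to zero in $V$, and (ii) follows.
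\end{proof}

\section{Enumeration of bicolored maps}\label{sec3}

We begin with two faces, where no condition on the WDD is needed.

\begin{theorem}\label{thm:two}
Suppose $p,q\ge1$ and $\mu\vdash n=p+q$. Then
\begin{equation}\label{eq:two}
n!\,P^\bullet_{[p,q],\mu}(x)=\sum_{\substack{S\subseteq\mu\\ |S|<p}}\SS_{p-|S|}\Big(\big(\DD_S[x]_p\big)\cdot\big(\DD_{\mu\setminus S}[x]_q\big)\Big),
\end{equation}
where $S$ runs over the sublists of $\mu$, with equal parts distinguished.
\end{theorem}

\begin{proof}
It suffices to prove the identity at $x=N\ge n$. Let $A=\partial^p$ and $B=\partial^q$. By Lemma~\ref{lem:F}, we need the coefficient of $s_1t^\mu$ in \eqref{eq:ratio}, where $U=1+s_1\widehat A$. As before, only the terms in which $B_T$ has positive degree $e=|T|-q$ contribute. For these, $\langle V\widehat{B_T}\rangle=\langle\widehat{B_T}\rangle=0$. As $\langle V\rangle=1$, the coefficient of $s_1$ in the corresponding quotient is
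\[
\langle\widehat AV\widehat{B_T}\rangle=\sum_{S\subseteq\mu}t^S\langle\widehat{A_S}\widehat{B_T}\rangle .
\]
To obtain $t^\mu$ we must take $S=\mu\setminus T$. Then $e=p-|S|$ and $A_S$ has degree $-e$. By \eqref{eq:vac}, we get $\langle\widehat{A_S}\widehat{B_T}\rangle=\tr_N[A_S,B_T]$.

Let $h=(\DD_S[x]_p)(\DD_T[x]_q)$. The operator $A_SB_T$ multiplies $z^k$ by $h(k+\frac{e+1}2)$. The operator $B_TA_S$ multiplies $z^k$ by $h(k-e+\frac{e+1}2)$ if $k\ge e$, and by $0$ otherwise. Hence
\[
\tr_N[A_S,B_T]=\sum_{k=N-e}^{N-1}h\big(k+\tfrac{e+1}2\big)=(\SS_eh)(N),
\]
and the proof follows.
\end{proof}

Next, we allow any number of faces. We call $(\eta,\mu)$ \emph{nested} if the parts can be distributed into nonempty lists $L_0,L_1,\dots,L_r$, where $r\ge1$, so that
\begin{itemize}
\item $\eta=L_0\cup L_2\cup\cdots$ and $\mu=L_1\cup L_3\cup\cdots$, and $L_0$ has a single part;
\item $\min(L_k)\ge R_{k+1}$ for $1\le k<r$, where $R_k=|L_k|+|L_{k+2}|+|L_{k+4}|+\cdots$.
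\end{itemize}
Here $R_k=0$ for $k>r$. Put $e_k=R_{k+1}-R_{k+2}$. The second condition gives $e_k\ge0$, and we have
\[
e_0=|L_0|,\qquad e_r=0,\qquad e_{k-1}+e_k=|L_k|\quad(1\le k\le r).
\]

\begin{theorem}\label{thm:nested}
Suppose $(\eta,\mu)$ is nested. Let $Q_0=1$, and let $Q_k=\DD_{L_k}\big([x]_{e_{k-1}}Q_{k-1}\big)$ for $1\le k<r$. Then
\[
n!\,P^\bullet_{\eta,\mu}(x)=\SS_{L_r}\big([x]_{e_{r-1}}Q_{r-1}\big).
\]
\end{theorem}

\begin{proof}
We claim that for $0\le k<r$,
\[
F_{\eta,\mu}(N)=\Gamma\big(B;\ L_{k+2}\cup L_{k+4}\cup\cdots,\ L_{k+1}\cup L_{k+3}\cup\cdots\big),
\]
where $B$ has degree $-e_k$ and symbol $[x]_{e_k}Q_k$. The case $k=0$ is Lemma~\ref{lem:F}.

Assume the claim for some $k<r-1$, so that the first list is nonempty. If a sublist $T$ of the second list misses a part of $L_{k+1}$, then the degree of $B_T$ is at most
\[
-e_k+R_{k+1}-\min(L_{k+1})=R_{k+2}-\min(L_{k+1})\le0 .
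\]
By Lemma~\ref{lem:step}(ii), we may remove $L_{k+1}$ and replace $B$ by $B_{L_{k+1}}$, which has degree $e_{k+1}\ge0$ and symbol $Q_{k+1}$. The claim for $k+1$ now follows from \eqref{eq:dual} and \eqref{eq:adj}.

Finally, take $k=r-1$. Let $e=e_{r-1}=|L_r|$, $b=[x]_eQ_{r-1}$ and $H=\SS_{L_r}b$. Lemma~\ref{lem:step}(i) gives
\[
F_{\eta,\mu}(N)=\sum_{j=0}^{N-1}(\DD_1H)(j+\tfrac12)=H(N)-H(0).
\]
The operator $\SS_{L_r}$ is a product of $e-1$ operators $\nabla_\zeta$. So $H(0)$ is a linear combination of the values of $b$ at the zeros of $[x]_e$, whence $H(0)=0$. This completes the proof.
\end{proof}

The case $r=1$ is Stanley's one-face formula. The case $r=2$ reads as follows.

\begin{corollary}\label{cor:r2}
Suppose $\eta$ consists of a part $n-p$ and a nonempty list $\nu$ with sum $p$. If $\min(\mu)\ge p$, then
\[
n!\,P^\bullet_{\eta,\mu}(x)=\SS_\nu\big([x]_p\cdot\DD_\mu[x]_{n-p}\big).
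\]
\end{corollary}

For $\nu=(p)$ and $\min(\mu)>p$, this is the formula of~\cite[Theorem 3.5]{BC} in different notation. Here are examples of Theorem~\ref{thm:two}, of Theorem~\ref{thm:nested} with $r=3$, and of Corollary~\ref{cor:r2}:
\begin{align*}
P^\bullet_{[3,3],[2^3]}&=\tfrac15(x+4x^3),\\
P^\bullet_{[3,3],[4,2]}&=\tfrac1{10}(7x^2+3x^4),\\
P^\bullet_{[4,2,2],[4,4]}&=\tfrac2{105}(11x+34x^3+6x^5).
\end{align*}

\section{Zeros and log-concavity}\label{sec4}

For $e\ge0$, let $\mathcal Z_e$ be the set of polynomials $[x]_eQ(x)$ such that $Q$ has only imaginary zeros. Note that $\mathcal Z_1\subseteq\mathcal Z_0$. The following lemma rests on a comparison of moduli which was used by Postnikov and Stanley~\cite{PS}, by Stanley~\cite{Stanley}, and by Bai and Chen~\cite[Lemma 4.3]{BC}.

\begin{lemma}\label{lem:zero}
A product of at least $e-1$ operators $\nabla_\zeta$ with $|\zeta|=1$ maps $\mathcal Z_e$ into $\mathcal Z_0$.
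\end{lemma}

\begin{proof}
It suffices to show that $\nabla_\zeta\mathcal Z_e\subseteq\mathcal Z_{e-1}$ for $e\ge1$, and that $\nabla_\zeta\mathcal Z_0\subseteq\mathcal Z_0$. Let $Q\ne0$ have only imaginary zeros. For $e\ge1$, we have
\[
\nabla_\zeta([x]_eQ)=[x]_{e-1}\Big\{(x+\tfrac e2)Q(x+\tfrac12)-\zeta(x-\tfrac e2)Q(x-\tfrac12)\Big\}.
\]
If $\operatorname{Re}x>0$, then $|x+\frac e2|>|x-\frac e2|$, and $|x+\frac12-\xi|>|x-\frac12-\xi|$ for every zero $\xi$ of $Q$. If $\operatorname{Re}x<0$, both inequalities are reversed. In either case, the two terms in braces have different moduli, so their difference is nonzero. The same comparison applies to $\nabla_\zeta Q$ when $Q$ is not constant. If $Q$ is constant, then so is $\nabla_\zeta Q$.
\end{proof}

Now we come to our main positive result.

\begin{theorem}\label{thm:zeros}
If $(\eta,\mu)$ is nested, then $P^\bullet_{\eta,\mu}(x)$ has only imaginary zeros. In particular, this holds in each of the following cases:
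\begin{itemize}
\item[(i)] $\eta$ has any number of parts, and $\eta_1+\min(\mu)\ge n$;
\item[(ii)] $\eta=[p,n-p]$, and the parts of $\mu$ smaller than $p$ have sum at most $p$.
\end{itemize}
\end{theorem}

\begin{proof}
We use Theorem~\ref{thm:nested}. Since $|L_k|\ge e_{k-1}$, each of $\DD_{L_k}$ and $\SS_{L_k}$ is a product of at least $e_{k-1}-1$ operators $\nabla_\zeta$. By Lemma~\ref{lem:zero} and induction, all the $Q_k$ lie in $\mathcal Z_0$, and so does $P^\bullet_{\eta,\mu}$.

In case (i), take $L_0=(\eta_1)$ and $L_1=\mu$, and let $L_2$ be the rest of $\eta$. In case (ii), take $L_0=(n-p)$ and $L_2=(p)$. Let $L_1$ consist of the parts of $\mu$ that are at least $p$, which exist since $n>p$, and let $L_3$ consist of the other parts. In both cases, the last list is omitted if it is empty.
\end{proof}

Newton's inequalities immediately give the following.

\begin{corollary}[Log-concavity and unimodality]
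If $(\eta,\mu)$ is nested, then the sequence $B^0_{\eta,\mu},B^1_{\eta,\mu},B^2_{\eta,\mu},\dots$ is log-concave and unimodal.
\end{corollary}

We now show that some hypothesis on $(\eta,\mu)$ is necessary. The simplest counterexamples come from ordinary maps, for which we use the following known formula. For odd $p$ and $q$, let $C_{p,q}(x)=\sum_\alpha x^{\kappa(\alpha\gamma)}$, where $\gamma$ has cycle-type $[p,q]$ and $\alpha$ runs over all fixed-point free involutions. By Wick's formula, $C_{p,q}(N)$ is the expectation of $\tr H^p\tr H^q$ for an $N\times N$ Gaussian Hermitian matrix $H$.

\begin{theorem}[Morozov and Shakirov~{\cite[eq.~(56)]{MS}}]\label{thm:MS}
For every positive integer $N$,
\[
\sum_{p,q\text{ odd}}C_{p,q}(N)\frac{y^pz^q}{p!!\,q!!}
=\int_0^{yz}\frac{\mathrm dt}{2(y^2+z^2)}\left\{\left(\frac{1+t^2+y^2+z^2}{1+t^2-y^2-z^2}\right)^{N}-1\right\}.
\]
\end{theorem}

\begin{theorem}\label{thm:39}
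For every odd $d\ge39$, the polynomial $P^\bullet_{[d,d],[2^d]}(x)$ has a zero with nonzero real part.
\end{theorem}

\begin{proof}
Let $d=2m+1$. Since $d$ is odd, every fixed-point free involution joins the two cycles of $\gamma$. Thus $P^\bullet_{[d,d],[2^d]}$ is a positive multiple of $C_{d,d}$.

Define monic polynomials $M_k$ by
\[
\Big(\frac{1+w}{1-w}\Big)^x=\sum_{k\ge0}M_k(x)\frac{(2w)^k}{k!}.
\]
The left-hand side is $\exp(2x\operatorname{artanh}w)$, and
\[
\Big(\frac{\operatorname{artanh}w}w\Big)^j=1+\frac j3w^2+\frac{j(5j+13)}{90}w^4+\cdots .
\]
Therefore,
\begin{equation}\label{eq:M}
M_k(x)=x^k+\frac{(k)_3}{12}x^{k-2}+\frac{(k)_5(5k-7)}{1440}x^{k-4}+\cdots .
\end{equation}
In Theorem~\ref{thm:MS}, put $w=(y^2+z^2)/(1+t^2)$, expand $(1+t^2)^{-k}$, and take the coefficient of $y^dz^d$. This gives
\[
C_{d,d}(x)=\frac{(d!!)^2}2\sum_{r=0}^m\frac{(-1)^r(2m-r)!}{(2r+1)\,r!\,(m-r)!^2}\cdot\frac{2^{d-2r}}{(d-2r)!}\,M_{d-2r}(x).
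\]
After division by its leading coefficient, this polynomial becomes
\[
M_d-\frac{d(d-1)^2}{48}M_{d-2}+\frac{d(d-1)^2(d-3)^3}{2560}M_{d-4}-\cdots=\sum_{g=0}^mb_gx^{d-2g}.
\]
By \eqref{eq:M}, we have $b_0=1$ and
\[
b_1=\frac{d(d-1)(3d-7)}{48},\qquad
b_2=\frac{d(d-1)(d-3)(49d^3-375d^2+887d-657)}{23040}.
\]
If all the zeros were imaginary, then $\sum_gb_gw^{m-g}$ would be real-rooted. Newton's inequality would then give $b_1^2\ge\frac{2m}{m-1}b_0b_2$. However,
\[
b_1^2-\frac{2(d-1)}{d-3}\,b_2=-\frac{d(d-1)^2}{11520}\,\big(4d^3-165d^2+642d-657\big).
\]
For $d=39+k$, the last factor equals $4k^3+303k^2+6024k+10692$. This is positive for $k\ge0$, a contradiction.
\end{proof}

The pairs in Theorem~\ref{thm:39} are far from satisfying \eqref{eq:cond}. Our last theorem shows that imaginary zeros can already be lost when \eqref{eq:cond} is missed by one.

\begin{theorem}\label{thm:sharp}
For every sufficiently large $p$, there is an integer $d\sim p/10$ such that, with $n=(p-1)d$, the polynomial $P^\bullet_{[p,n-p],[(p-1)^d]}(x)$ has a zero with positive real part.
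\end{theorem}

\begin{proof}
Let $a=p-1$ and $c=1-\pi^2/15$, so that $0<c<1/2$. Consider
\begin{equation}\label{eq:xv}
x(v)=\frac{p(n+1)}{2\pi\ii}+\frac{a^{3/2}}{2\pi}\,v .
\end{equation}
In the appendix, we choose $d$ and prove the following. There are factors $E_a(v)$, holomorphic and nonzero on any given disk when $a$ is large, such that
\begin{equation}\label{eq:limit}
E_a(v)\,P^\bullet_{[p,n-p],[a^d]}\big(x(v)\big)\longrightarrow v\sinh v-c\cosh v\qquad(a\to\infty),
\end{equation}
uniformly on compact sets. The limit is negative at $v=0$ and positive at $v=1$, so it has a zero $v_*\in(0,1)$. By Hurwitz's theorem, the left-hand side has a zero $v_a$ with $v_a\to v_*$. Then $\operatorname{Re}x(v_a)\sim v_*a^{3/2}/(2\pi)>0$, completing the proof.
\end{proof}

Theorems~\ref{thm:zeros} and~\ref{thm:sharp} determine the exact threshold for every sufficiently large $p$. The condition $\min(\mu)\ge k$ guarantees only imaginary zeros for all face-types $[p,n-p]$ if and only if $k\ge p$.

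We remark that our counterexamples concern zeros only. In Theorem~\ref{thm:39}, the ratio $b_1^2/(b_0b_2)$ tends to $90/49$, which is less than $2$ but greater than $1$. We have neither proved nor disproved that the genus distribution is log-concave for all $\eta$ and $\mu$, even for two faces.

\appendix
\section{Computation of the limit}

In this section, we prove \eqref{eq:limit}. Recall that $p=a+1$ and $n=ad$. Let
\[
\phi=\sqrt a+\frac{4d}{3\sqrt a}.
\]
Increasing $d$ by $2$ increases $\phi$ by $8/(3\sqrt a)$. We can therefore choose an odd $d=a/10+O(\sqrt a)$ such that $e^{\ii\phi}\to1$ as $a\to\infty$.

Let $x=x(v)$ be as in \eqref{eq:xv}. All estimates below are uniform for $v$ in a fixed disk. Note that $|x|$ has order $a^3$. For $\sigma=p/(2x)$, we have
\begin{equation}\label{eq:sigma}
\sigma\sim\frac{10\pi\ii}{a^2},\qquad (n+1)\sigma-\pi\ii=\frac{10\pi v+o(1)}{a^{3/2}} .
\end{equation}

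\medskip\noindent{\bf An integral formula.}
Let $q=n-p$, so that $q+1=n-a$. Only the empty list and the $d$ single parts occur as $S$ in \eqref{eq:two}. Thus
\[
n!\,P^\bullet_{[p,q],[a^d]}(x)=\SS_p\big([x]_p\cdot\DD_a^d[x]_q\big)+d\,\big(\DD_a[x]_p\big)\big(\DD_a^{d-1}[x]_q\big).
\]
The substitution $y=e^{2\tau}-1$ in the residue at the origin shows that
\[
[x]_q=\frac{q!}{2^q}\cdot\frac1{2\pi\ii}\oint\frac{e^{2x\tau}}{\sinh^{n-a}\tau}\,\mathrm d\tau ,
\]
where we integrate over $|\tau|=\pi/a$. Applying $\DD_a$ multiplies the integrand by $2\sinh a\tau$. Hence $P^\bullet_{[p,q],[a^d]}(x)$ is a nonzero constant times $[x]_p\oint WA\,\mathrm d\tau$, where
\[
W=e^{2x\tau}\frac{\sinh^da\tau}{\sinh^{n-a}\tau},\qquad
A=\sum_j\frac{[x+j]_p}{[x]_p}e^{2j\tau}+\frac{d\,\DD_a[x]_p}{2[x]_p\sinh a\tau},
\]
and $j$ runs over $-\frac a2,-\frac a2+1,\dots,\frac a2$. Let $W'=\mathrm dW/\mathrm d\tau$. Since $\oint W'\,\mathrm d\tau=0$, we may replace $A$, up to sign, by
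\[
\widetilde A=-A-\sigma\frac{W'}W=-A-p-n\sigma\coth a\tau+(n-a)\sigma\coth\tau .
\]
This replacement removes the leading terms of $A$ in the region that matters.

For $-\pi\le\theta\le\pi$, put
\[
\tau=\frac{\pi\ii}ae^{-\ii\theta},\qquad
\epsilon=a\tau-\pi\ii=2\pi\sin(\theta/2)\,e^{-\ii\theta/2},\qquad
u=\frac{\sqrt a}\pi\,\epsilon,\qquad r=|u| .
\]
Then $\cos\theta=1-r^2/(2a)$ and
\[
2x\tau=\lambda e^{-\ii\theta}+\ii\sqrt a\,v+uv,\qquad \lambda=\frac{p(n+1)}a=n+d+1+\frac1a .
\]
So, up to a factor that is holomorphic and nonzero in $v$, our polynomial equals
\[
I(v)=\int_{-\pi}^{\pi}w(\theta)\,e^{uv}\widetilde A\,\mathrm d\theta,\qquad
w(\theta)=e^{\lambda e^{-\ii\theta}+\ii(n-a-1)\theta}\,\sinh^d\epsilon\,\Big(\frac\tau{\sinh\tau}\Big)^{n-a}.
\]
As $d$ is odd, we have $w(-\theta)=-\overline{w(\theta)}$.

\medskip\noindent{\bf Reduction to two arcs.}
Let $\Lambda=e^{\lambda-d/2}(\pi/\sqrt a)^d$. We have
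\begin{equation}\label{eq:mod}
e^{\lambda\cos\theta}|\epsilon|^d=\Lambda\,\big(re^{(1-r^2)/2}\big)^d\,e^{-(\lambda/a-d)r^2/2},\qquad \frac\lambda a-d\to\frac1{10}.
\end{equation}
The following bounds hold on the whole circle:
\begin{gather*}
\widetilde A\sinh\epsilon=O(a),\qquad (\tau/\sinh\tau)^{n-a}=O(1),\\
|\sinh\epsilon/\epsilon|^{d-1}\le e^{d|\epsilon|^2/6}=e^{O(r^2)},\qquad re^{(1-r^2)/2}\le e^{-(r-1)^2/2}.
\end{gather*}
Writing the integrand as $(w/\sinh\epsilon)\,e^{uv}\,(\widetilde A\sinh\epsilon)$, we see that it is
\[
O\Big(\Lambda\,a^{3/2}\,e^{O(1+r^2)}\big(re^{(1-r^2)/2}\big)^{d-1}\Big)=O\big(\Lambda\,a^{3/2}e^{-d(r-1)^2/3}\big).
\]
Thus the region $|r-1|>d^{-2/5}$ contributes $o(\Lambda/\sqrt{an})$ to $I(v)$. What remains is two arcs, one with $\theta>0$ and one with $\theta<0$. On them, $u\to1$ and $u\to-1$ respectively.

\medskip\noindent{\bf The factor $\widetilde A$ on the arcs.}
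Here $\epsilon$, $\tau$ and $\sigma$ have orders $a^{-1/2}$, $a^{-1}$ and $a^{-2}$. For $|j|\le a/2$, we have
\[
\frac{[x+j]_p}{[x]_p}=\exp\Big(\frac{pj}x+O\Big(\frac{a^3}{|x|^2}\Big)\Big)=e^{2j\sigma}+O(a^{-3}).
\]
In particular, $\DD_a[x]_p/(2[x]_p)=a\sigma+O(a^{-3})$. Summing the geometric series in $A$ and using $a\tau=\pi\ii+\epsilon$, we obtain
\[
\widetilde A=\frac{\sinh(\epsilon+\tau+p\sigma)}{\sinh(\tau+\sigma)}-p+n\sigma\Big(\frac1{\sinh\epsilon}-\coth\epsilon\Big)+(n-a)\sigma\coth\tau+O(a^{-3/2}).
\]
The terms expand as follows:
\begin{align*}
\frac{\sinh(\epsilon+\tau+p\sigma)}{\sinh(\tau+\sigma)}&=\frac{\epsilon+\tau+p\sigma}\tau+\frac{\epsilon^3}{6\tau}-\frac{\sigma\epsilon}{\tau^2}+O(a^{-1}),\\
n\sigma\Big(\frac1{\sinh\epsilon}-\coth\epsilon\Big)&=-\frac{n\sigma\epsilon}2+O(a^{-3/2}),\\
(n-a)\sigma\coth\tau&=\frac{(n-a)\sigma}\tau+O(a^{-1}).
\end{align*}
Since $\epsilon+\tau=p\tau-\pi\ii$, we arrive at
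\[
\widetilde A=\frac{(n+1)\sigma-\pi\ii}\tau-\frac{\sigma\epsilon}{\tau^2}+\frac{\epsilon^3}{6\tau}-\frac{n\sigma\epsilon}2+O(a^{-1}).
\]
Now substitute \eqref{eq:sigma}, $\tau\sim\pi\ii/a$ and $\epsilon=\pi u/\sqrt a$. On the arc where $u\to\pm1$, this gives
\begin{equation}\label{eq:amp}
\frac{\ii\sqrt a}{10}\,\widetilde A=v-u+\frac{\pi^2u^3}{60}+\frac{\pi^2u}{20}+o(1)=v\mp c+o(1).
\end{equation}

\medskip\noindent{\bf The factor $w$ on the arcs.}
On the arc with $\theta>0$, write $r=1+\rho/\sqrt d$, where $|\rho|\le d^{1/10}$. Then
\[
\theta=\frac r{\sqrt a}+O(a^{-3/2}),\qquad \mathrm d\theta=(1+o(1))\frac{\mathrm d\rho}{\sqrt n},\qquad \big(re^{(1-r^2)/2}\big)^d=e^{-\rho^2+o(1)}.
\]
Both $(\sinh\epsilon/\epsilon)^d$ and $(\tau/\sinh\tau)^{n-a}$ tend to $e^{\pi^2/60}$. By \eqref{eq:mod}, it follows that
\[
w(\theta)=(K_0+o(1))\,\Lambda\,e^{-\rho^2-\ii\psi},\qquad K_0=e^{\pi^2/30-1/20},
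\]
where
\begin{align*}
\psi&=\lambda\sin\theta+\frac{d\theta}2-(n-a-1)\theta
=\Big(a+\frac{3d}2\Big)\theta-\frac{n\theta^3}6+o(1)\\
&=\Big(a+\frac{3d}2\Big)\frac r{\sqrt a}-\frac{d\,r^3}{6\sqrt a}+o(1)
=\phi+\frac{a+d}{\sqrt{ad}}\,\rho+o(1)
=\phi+\frac{11}{\sqrt{10}}\,\rho+o(1).
\end{align*}
Since $e^{\ii\phi}\to1$, the integral of $w$ over this arc is $(K+o(1))\Lambda/\sqrt n$, where
\[
K=K_0\int_{-\infty}^\infty e^{-\rho^2-11\ii\rho/\sqrt{10}}\,\mathrm d\rho=K_0\sqrt\pi\,e^{-121/40}>0 .
\]
The integral of $w$ over the other arc is $(-K+o(1))\Lambda/\sqrt n$, because $w(-\theta)=-\overline{w(\theta)}$. The integral of $|w|$ over both arcs is $O(\Lambda/\sqrt n)$. So the uniform errors in \eqref{eq:amp} and in $e^{uv}=e^{\pm v}+o(1)$ are negligible, and we conclude that
\[
\frac{\ii\sqrt{an}}{20K\Lambda}\,I(v)\longrightarrow\frac{(v-c)e^v-(v+c)e^{-v}}2=v\sinh v-c\cosh v .
\]
This is \eqref{eq:limit}.

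\end{document}
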